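# Balanced routing at every traffic intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calls arrive at rate $\lambda$ between each pair of nodes of the complete graph $K_n$, and each takes the least loaded of $d$ random two-link routes. For constant $\lambda$, the link capacity needed to make losses polynomially rare is known to be $\log_d\ln n+O_\lambda(1)$. We solve the heavily loaded case. In equilibrium the maximum load exceeds the average by $\log_d\ln n+O(1)$, however large $\lambda$ is. For $\lambda$ up to $n^2/\ln n$, the required capacity is $2\lambda+\log_d\ln n+O(1)$, and no policy using the same samples can save more than an additive constant. The $O(1)$ terms do not depend on $\lambda$.

## 1. Introduction

### The model

The network $K_n$ has $N=\binom n2$ undirected links, each of integer capacity $C\le\infty$. Calls between each pair of nodes arrive as independent Poisson processes of rate $\lambda$. Their durations are independent exponentials of mean 1. A call between $u$ and $v$ samples $d\ge2$ intermediate nodes independently and uniformly from the other $n-2$ nodes, which gives $d$ two-link routes.

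A *policy* is a possibly randomised rule which, given the current state and the sample, either rejects the call or puts it on a sampled route with spare capacity. The *balanced policy* selects the first sampled route that minimises the larger of its two link loads. It rejects the call if that route contains a full link. This is the policy BDAR\* of [1], with $\lambda$ in place of their $\lambda/\mu$.

The empty state is positive recurrent and reachable from every state, so there is a unique equilibrium $\pi$. Let $p$ be the equilibrium probability that a new call is rejected.

### Previous results

Anagnostopoulos, Kontoyiannis and Upfal [1] showed that, for fixed $\lambda$, capacity $(1+o(1))\log_d\ln n$ makes $p$ polynomially small under the balanced policy.

The best previous result is due to Luczak and McDiarmid [2, Theorem 1.3], in a variant with two directed links per edge. For fixed $\lambda,d,K$ they find a constant $c(\lambda,d,K)$ with two properties:

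- With capacity $\log_d\ln n+c$, after a burn-in, balanced routing loses $o(1)$ calls in expectation in time $n^K$.
- With capacity $\log_d\ln n-c$, every rule for choosing among the sampled routes loses $n^{K+2-o(1)}$ calls.

They also show that first-fit routing needs capacity of order $\ln n/\ln\ln n$. Neither paper determines the dependence on $\lambda$ or allows $\lambda$ to grow.

For balls and bins, where a job uses a single resource, the step from constant load [3] to arbitrary load is the theorem of Berenbrink, Czumaj, Steger and Vöcking [4]. See [5] for a version with random deletions. I know of no earlier result of this kind for balanced routing.

### New results

Fix $d\ge2$ and $K\ge1$. Throughout, $n\ge n_0(d,K)$, and **$\lambda\ge1/K$ is arbitrary and may depend on $n$**. The constant $c$ depends only on $d$ and $K$.

**Theorem 1.** Let $n^{-K}\le\varepsilon\le1/e$.

(a) The balanced policy has $p\le\varepsilon$ whenever
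$$C\ \ge\ 2\lambda+\log_d\ln(1/\varepsilon)+c\Big(1+\frac{\sqrt{\lambda\ln n}}{n}\Big).$$

(b) If any policy has $p\le\varepsilon$, then $C\ge2\lambda(1-\varepsilon)+\log_d\ln(1/\varepsilon)-c$.

In particular, for $K\ge2$ and uniformly over $1/K\le\lambda\le n^2/\ln n$, the least capacity giving $p\le n^{-K}$ is
$$2\lambda+\frac{\ln\ln n}{\ln d}+O_{d,K}(1),$$
both for the balanced policy and for the best policy.

**Theorem 2.** Let $C=\infty$ and use the balanced policy. With $\pi$-probability at least $1-n^{-K}$,
$$\big|\,\text{maximum load}-\text{average load}-\log_d\ln n\,\big|\le c .$$

Theorem 2 places no upper bound on $\lambda$. By contrast, the spare capacity needed by *first-fit*, which takes the first available sampled route, grows with $\lambda$.

**Proposition 3.** Let $K>3d$ and $\lambda\le n^2/\ln n$. If first-fit has $p\le n^{-K}$, then $C\ge2\lambda+\sqrt{2\lambda\ln n}-1$.

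### Method

The main difficulty is that a light link need not be favoured. For example, if all other links have equal load, an arbitrarily light link is selected at exactly the average rate.

Lemma 6 shows, by adding the two directions in which a link can be used, that the light links are never disfavoured, up to $O(1/n)$. It also identifies when they are strictly favoured. Section 5 builds a Lyapunov function in which a light link makes progress either through this advantage or because the loads around its endpoints fall.

We borrow layered induction from [3] and exponential potentials from [6]. The device of using a potential with two different exponents comes from [7].

## 2. Preliminaries

Implicit constants depend only on $d$ and $K$, and in Section 5 on a parameter $\alpha$. They never depend on $n$, $\lambda$, $C$ or the state.

Put $\Lambda=2\lambda$. Rescale time so that each pair generates calls at rate $1/2$ and each call ends at rate $1/\Lambda$. Let $X_t$ be the chain and $\mathcal A$ its generator. Let $\mathcal VF(x)$ be the sum, over transitions from $x$, of the rate times the absolute change in $F$.

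In state $x$, link $i$ has load $x_i$. Write $\langle f\rangle$ for the average of $f$ over all links, and $\langle f\rangle_u$ for its average over the links at node $u$. Put
$$\bar x=\langle x\rangle,\qquad S_k=\{i:x_i\ge k\},\qquad L_k=\{i:x_i\le k\},\qquad s(k)=\langle1_{S_k}\rangle,\qquad s_u(k)=\langle1_{S_k}\rangle_u.$$
Let $a_i$ be the rate at which calls are accepted on link $i$, and $P$ the rejection probability in the current state. Then $p=\pi(P)$ and
$$\mathcal Ax_i=a_i-x_i/\Lambda,\qquad \mathcal A\bar x=1-P-\bar x/\Lambda. \tag{1}$$
The sampled routes are independent given the endpoints, and each link of a sampled route is uniformly distributed. Jensen's inequality and a union bound therefore give
$$s(k)^d\le\Pr(\text{all sampled routes meet }S_k)\le2s(k). \tag{2}$$

**Until Section 7 the policy is balanced.** The selected route then meets $S_k$ if and only if all sampled routes do. In particular, $s(C)^d\le P\le2s(C)$.

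By exchangeability, we may break ties as follows. Give each route a *key*, equal to its maximum load plus an independent uniform variable $U_j\in(0,1)$, and select the smallest key.

Let $r_i$ be the rate at which routes containing $i$ are selected, counting rejected calls. Let $\omega_{uw}$ be the probability that route 1 is selected when the call is from $u$ to a uniform $v\notin\{u,w\}$ and route 1 is $uwv$. Then
$$r_{uw}=\tfrac d2(\omega_{uw}+\omega_{wu}),\qquad a_i\le r_i\le d,\qquad \langle r\rangle=1. \tag{3}$$
In this experiment, for any set $S$ of links, any other sampled route $uzv$ satisfies
$$\Pr(uz\in S)\le1.1\langle1_S\rangle_u,\qquad \Pr(zv\in S)\le1.1\langle1_S\rangle. \tag{4}$$

In equilibrium, the number of calls $M=N\bar x/2$ is stochastically dominated by $\mathrm{Po}(N\Lambda/2)$, and each $x_i$ by $\mathrm{Po}(d\Lambda)$. To see this, feed all arrivals, or all arrivals that sample link $i$, into an infinite-server queue. The total jump rate is at most $\nu=\frac N2(1+\bar x/\Lambda)$.

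Set $T=\ln^3n$. For any set $\mathcal G$ of states,
$$\pi(\mathcal G^c)=O(n^{-K-4})\ \Longrightarrow\ \Pr\nolimits_\pi(X_t\in\mathcal G\text{ for all }t\le T)=1-O(n^{-K-1}). \tag{5}$$
Indeed, the equilibrium rate of exits from $\mathcal G$ equals the rate of entries. That rate is at most $\pi(\nu1_{\mathcal G^c})\le2N\pi(\mathcal G^c)+e^{-\Omega(N)}$.

We use Freedman's inequality in continuous time [8]. Suppose that, from states in $\mathcal G$, the jumps of $F$ have size at most $\delta$ and $\mathcal VF\le v$. Let $\mathcal M_t=F(X_t)-F(X_0)-\int_0^t\mathcal AF$, stopped on leaving $\mathcal G$. Then
$$\Pr\Big(\sup_{t\le t_1}|\mathcal M_t|\ge z\Big)\le2\exp\Big(-\frac{z^2}{2\delta(vt_1+z)}\Big). \tag{6}$$

Call $F$ *regular* on $\mathcal G$ if, on $\mathcal G$, we have $0\le F\le n$ and $\mathcal VF\le n^{0.1}$, and the jumps of $F$ have size at most $n^{-0.9}$.

**Lemma 4.** Let $F$ be regular on $\mathcal G$ and satisfy $\mathcal AF\le-\gamma(F-b)$ there, with $b\ge0$ and $\gamma=\Omega(1)$. Fix $t_0\ge0$ and any initial state. Outside an event of probability $\exp(-n^{0.2})$, if $X_t\in\mathcal G$ throughout $[t_0,T]$, then $F(X_t)\le b+n^{-1/4}$ throughout $[t_0+\ln^2n,T]$.

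*Proof.* Start $\mathcal M$ at time $t_0$. By (6), we may assume $|\mathcal M|\le z=n^{-1/4}/3$. The process $Y=F-\mathcal M$ is absolutely continuous, with $Y'\le-\gamma(Y-z-b)$. Hence $F(X_t)\le b+2z+ne^{-\gamma(t-t_0)}$. ∎

## 3. Selection rates in an arbitrary state

Put
$$\sigma=2^{-d}/100,\qquad q=\max\{k:s(k)\ge\sigma\},$$
so that $q\le\min(C,\bar x/\sigma)$. For a link $i=uw$, define the weighted average
$$[f]_i=\frac{\langle f\rangle_u+\langle f\rangle_w+40d\langle f\rangle}{40d+2}.$$
The average of $[f]_i$ over $i$ is $\langle f\rangle$. For $f\ge0$ we have $[f]_i\ge\langle f\rangle/2$.

**Lemma 5 (heavy links).**

(a) If $i\in S_k$, then $r_i\le d\,(3\max_us_u(k))^{d-1}$.

(b) Every link satisfies $r_i-a_i\le41d^2[1_{S_C}]_i$.

(c) If $\phi\ge0$ is nondecreasing, then $[r\phi(x)]_i\le0.7[\phi(x)]_i+d\phi(q)$.

*Proof.* A route through $i\in S_k$ is selected only if the other $d-1$ routes meet $S_k$. Given the endpoints, each does so with probability at most $3\max_us_u(k)$. This gives (a).

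A call is rejected only if route 2 meets $S_C$. By (3) and (4), $r_{uw}-a_{uw}\le d\,(s_u(C)+s_w(C)+2s(C))$, which gives (b).

For (c), fix $k>q$ and write $S=S_k$, $s_u=s_u(k)$ and $s=s(k)<\sigma$.

We first bound $\langle r1_S\rangle_u$. Calls with endpoint $u$ contribute at most $\frac12(s_u+2s)$, since their first route must meet $S$. By (4), calls routed via $u$ contribute at most
$$\frac1{n-1}\sum_{w\ne u}\frac d2\cdot1.1(s_w+s)\le\frac{3d}2s.$$
Thus $\langle r1_S\rangle_u\le s_u/2+2ds$.

Next we bound $\langle r1_S\rangle$. Let $I_j$ count the links of $S$ on route $j$, and let $I$ count those on the selected route. Then $I\le\prod_jI_j$. So, for endpoints $u,v$,
$$\mathbb E[I\mid u,v]\le\Big(\frac{n-1}{n-2}\Big)^d(s_u+s_v)^d\le1.1\,(s_u^2+s_v^2+2^ds_us_v).$$
De Caen's inequality [9] says that a graph with $n$ vertices and $E$ edges has $\sum_u\deg(u)^2\le E\big(\frac{2E}{n-1}+n-2\big)$. It gives $\frac1n\sum_us_u^2\le s/2+s^2$. Also $\mathbb E[s_us_v]\le2s^2$. Therefore
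$$\langle r1_S\rangle=\tfrac12\mathbb EI\le1.1\,(s/2+s^2+2^ds^2)\le0.6s.$$

The two bounds give $[r1_{S_k}]_i\le0.7[1_{S_k}]_i$ for every $k>q$. Now use $r\le d$ and $\phi(x)\le\phi(q)+\sum_{k>q}(\phi(k)-\phi(k-1))1_{S_k}$. ∎

Let $r^k$ denote the selection rates computed from the modified loads $x'_i=\max(x_i,k)$.

**Lemma 6 (light links).** Let $k$ be an integer.

(a) We have $\langle r1_{L_k}\rangle=\langle r^k1_{L_k}\rangle$. Also $|r_i-r_i^k|\le2d^2\langle1_{L_k}\rangle$ for $i\in L_k$.

(b) If $uw\in L_k$, then $r^k_{uw}\ge1-O(1/n)$.

(c) Let $uw\in L_k$, let $t>k$ be an integer, and put $Y=\{z\ne u,w:\ x_{uz},x_{wz}<t\}$. If at least $\rho N$ links of $S_t$ lie inside $Y$, then
$$r^k_{uw}\ge1+(\rho/4)^{d-1}-O(1/n).$$

*Proof.* (a) If some sampled route lies in $L_k$, then both $x$ and $x'$ select such a route. Otherwise they select the same route. This proves the identity.

Whether route 1 is selected can differ between $x$ and $x'$ only if another route lies in $L_k$. Now (3) and (4) give the inequality.

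(b) We compute $\omega_{uw}$ and $\omega_{wu}$ for the loads $x'$. Let $z_1$ be the other endpoint of the call, and let $z_2,\dots,z_d$ be the other intermediate nodes. At a cost of $O(1/n)$, we may take all the $z_j$ independent and uniform outside $\{u,w\}$, with the convention $x'_{zz}=0$. Put
$$\xi_j=x'_{uz_j}+U_j,\qquad\zeta_j=x'_{wz_j}+U_j.$$
The link $uw$ has minimum modified load. So in the experiment for $\omega_{uw}$, route 1 has key $\zeta_1$, while route $j\ge2$ has key at least $\xi_j$. In the experiment for $\omega_{wu}$, the roles of $\xi$ and $\zeta$ are exchanged. By (3), it suffices to prove
$$\Pr\big(\zeta_1<\min_{j\ge2}\xi_j\big)+\Pr\big(\xi_1<\min_{j\ge2}\zeta_j\big)\ge\frac2d. \tag{7}$$

Let $f$ and $F$ be the pointwise minimum and maximum of the tail functions of $\xi_1$ and $\zeta_1$. Both are continuous and piecewise linear, and both decrease from 1 to 0. The left side of (7) equals
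$$\int\big(F^{d-1}|f'|+f^{d-1}|F'|\big).$$
By convexity, $F^{d-1}\ge f^{d-1}+(d-1)f^{d-2}(F-f)$. The integrand is therefore at least
$$-\Big(\tfrac2df^d+f^{d-1}(F-f)\Big)',$$
whose integral is $2/d$.

(c) Let $\Gamma$ be the graph formed by the links of $S_t$ inside $Y$, and put $\gamma(z)=\deg_\Gamma(z)/(n-2)$. Let $E$ be the event that $z_1z_j\in\Gamma$ for all $j\ge2$. On $E$, in both experiments, route 1 has key below $t$ and every other route has key above $t$. So route 1 is selected.

We may therefore add $\Pr(E,\zeta_1>\xi_2)+\Pr(E,\xi_1>\zeta_2)$ to the lower bound (7). After exchanging the indices 1 and 2 in the second term, this sum is
$$\mathbb E\Big[1_{z_1z_2\in\Gamma}\big(\gamma(z_1)^{d-2}1_{\zeta_1>\xi_2}+\gamma(z_2)^{d-2}1_{\xi_2>\zeta_1}\big)\Big]\ \ge\ \mathbb E\Big[1_{z_1z_2\in\Gamma}\min(\gamma(z_1),\gamma(z_2))^{d-2}\Big].$$
We have $\Pr(z_1z_2\in\Gamma)\ge\rho$, while $\Pr(z_1z_2\in\Gamma,\ \gamma(z_j)<\rho/4)\le\rho/4$ for $j=1,2$. The last expectation is thus at least $(\rho/2)(\rho/4)^{d-2}$. ∎

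Parts (a) and (b), with $\langle r\rangle=1$, give $\langle r1_{S_k}\rangle\le s(k)+O(1/n)$ for every $k$. Consequently
$$\langle r\phi(x)\rangle\le\langle\phi(x)\rangle+O(1/n)\qquad\text{for nondecreasing }\phi\text{ with values in }[0,1]. \tag{8}$$

## 4. Higher levels fill quickly

Lemma 6(c) needs many links above a given level. The dynamics supplies them in constant time.

Given constants $\rho_0\ge\rho_1\ge\dots$ in $(0,1)$, call a state *$\ell$-spread* if the following holds. For every $0\le j\le\ell$ and every set $Y$ of at least $(1-\sigma/8)n$ nodes, at least $\rho_jN$ links inside $Y$ have load at least $\min(q+j,C)$.

**Lemma 7.** Let $\tau=\sigma/4$. The $\rho_j$ can be chosen, depending only on $d$, with the following property. If $\ell\ge1$ is fixed, $\Lambda\ge\ell$, $n$ is large and $\bar x(X_0)\le2\Lambda$, then $X_\tau$ is $\ell$-spread with probability at least $1-e^{-n}$.

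*Proof.* Let $k$ be the largest integer with $s(k)\ge\sigma/2$ at time 0. Then $k\le\min(C,4\Lambda/\sigma)$. With probability $1-e^{-\Omega(N)}$, at most $\sigma N/4$ calls arrive by time $\tau$. In that case $s(k+1)<\sigma$ at time $\tau$, so $q(X_\tau)\le k$.

Fix $Y$. For $0\le j\le\min(\ell,C-k)$, let $Nf_j$ be the number of links of $S_{k+j}$ inside $Y$. At most $\sigma N/4$ links have an end outside $Y$, so $f_0\ge\sigma/4$ at time 0. With $D=d+1+4/\sigma$, we claim that
$$\mathcal Af_0\ge-Df_0,\qquad \mathcal Af_{j+1}\ge\tfrac14f_j^d-Df_{j+1}-O(1/n). \tag{9}$$

Departures contribute at least $-(k+j)f_j/\Lambda\ge-(D-d)f_j$ to $\mathcal Af_j$.

For arrivals, order the endpoints of each call at random. Consider calls with both ends in $Y$ whose routes all begin with a link of $S_{k+j}$ inside $Y$. By Jensen's inequality applied to the degrees, they form a fraction at least $\frac12f_j^d-O(1/n)$ of all calls. Such a call is accepted and raises $f_{j+1}$ by at least $1/N$, unless its selected route contains a link counted by $f_{j+1}$. These exceptions have total rate at most $dNf_{j+1}$. This proves (9).

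The jumps of $f_j$ are at most $2/N$, and $\mathcal Vf_j\le D$. Apply (6) with a union bound over $j$ and the at most $2^n$ sets $Y$. With probability $1-e^{-\Omega(n^{3/2})}$, all the associated martingales are at most $n^{-1/4}$ in absolute value on $[0,\tau]$.

Integrating (9) then gives $f_j(X_t)\ge g_j(t)-o(1)$ uniformly on $[0,\tau]$, where
$$g_0(t)=\frac\sigma4e^{-Dt},\qquad g_{j+1}(t)=\frac14\int_0^te^{-D(t-t')}g_j(t')^d\,dt'.$$
Take $\rho_j=\frac12\min_{j'\le j}g_{j'}(\tau)$. ∎

## 5. A Lyapunov function

In this section $C\ge\Lambda$, and $\alpha\in(0,0.01]$ is fixed. When $C=\infty$, every exponential with $-C$ in its exponent is zero.

### 5.1 Soft maxima

Define
$$h_i=\frac1\alpha\ln[e^{\alpha x}]_i,\qquad h_*=\frac1\alpha\ln\frac{\langle e^{\alpha x}\rangle}2,\qquad \hat x_i=\frac{[xe^{\alpha x}]_i}{[e^{\alpha x}]_i}.$$
Convexity and the definition of $q$ give
$$\max x\ge\hat x_i\ge h_i\ge h_*\ge\max\Big\{\bar x-\frac1\alpha,\ \ q-\frac{\ln(2/\sigma)}\alpha,\ \ \max x-\frac{\ln 2N}\alpha\Big\}. \tag{10}$$
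The jumps of $h_i$ are at most 1, and $\mathcal Vh_i\le2(d+\hat x_i/\Lambda)$.

Concavity of the logarithm and Lemma 5(c) give
$$\mathcal Ah_i\le\frac{\mathcal A[e^{\alpha x}]_i}{\alpha[e^{\alpha x}]_i}\le0.71+2de^{\alpha(q-h_i)}-0.99\frac{\hat x_i}\Lambda. \tag{11}$$

For $m\ge0.9\Lambda$, put $H_i^m=e^{\alpha(h_i-m)}=[e^{\alpha(x-m)}]_i$. Using $\hat x_i\ge0.9\Lambda-(m-h_i)$ and $ze^{-z}\le1$ in (11), we get
$$\mathcal AH_i^m\le-\frac\alpha6H_i^m+2d\alpha e^{\alpha(q-m)}+\frac1\Lambda. \tag{12}$$

Finally, for a constant $\eta\in(0,1)$, put $\phi=e^{\eta(x-C)}$ and $J=\langle\phi\rangle/\eta$. The selected route of a rejected call contains a full link. Together with (8), this gives $\langle a\phi\rangle\le\langle\phi\rangle-P/2+O(1/n)$. Since $C\ge\Lambda$, we also have $\langle x\phi\rangle\ge\Lambda\langle\phi\rangle-1/\eta$. Hence
$$\mathcal AJ=\frac{e^\eta-1}\eta\langle a\phi\rangle-\frac{1-e^{-\eta}}{\eta}\frac{\langle x\phi\rangle}\Lambda\le-\frac P2+2\eta+\frac1{\eta\Lambda}+O(1/n). \tag{13}$$

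### 5.2 The drift inequality

Choose constants in the following order.

1. Choose an integer $\ell_1\ge1$ with $30d(40d+2)e^{-\alpha\ell_1}\le\sigma/10$.
2. Put $g=(\rho_{\ell_1}/4)^{d-1}$, $\theta=g\sigma/(6d)$ and $A_1=250d^2$.
3. Choose an integer $\ell\ge\ell_1$ with $2dA_1e^{-\alpha\ell}\le\theta/100$.
4. Put $A_2=2(2dA_1+1)\rho_\ell^{-d}$ and $\eta=\theta/(200A_2)$.

With $y_i=x_i-\bar x$, define
$$R_i=\theta(h_i-\bar x)+\frac{A_1}\alpha H_i^C+A_2J,\qquad Z_i=R_i-y_i,\qquad W=\langle e^{\beta Z}\rangle.$$
The last two terms of $R_i$ are nonnegative and $O(1)$. Their purpose is to compensate for rejected calls.

**Proposition 8.** There are $\beta\in(0,\alpha]$ and $\Lambda_0\ge\max(\ell,100/\alpha)$, depending only on $d$ and $\alpha$, with the following property. If $\Lambda\ge\Lambda_0$, then every $\ell$-spread state with $\bar x\le2\Lambda$ satisfies
$$\mathcal AW\le-\frac{\beta\theta}{20}W+O(1).$$

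*Proof.* Implicit constants in this proof do not depend on $\beta$.

**Step 1: the soft maximum.** If $q<C$, then $P\le2\sigma$. If $q=C$, then $h_i\le q$. In both cases $P\le0.01+e^{\alpha(q-h_i)}$. By (10), $\bar x-0.98\hat x_i\le0.05\Lambda$. So (1) and (11) give
$$\mathcal A(h_i-\bar x)\le-0.2+3de^{\alpha(q-h_i)}-\frac{\hat x_i}{100\Lambda}.$$
Call $i$ *tame* if $e^{\alpha(h_i-q)}\le30d$. For other links the middle term is at most $0.1$. For every link it is at most $6d/\sigma=g/\theta$, by (10). Thus
$$\theta\mathcal A(h_i-\bar x)\le-0.1\theta+g1_{i\text{ tame}}-\frac{\theta\hat x_i}{100\Lambda}. \tag{14}$$

**Step 2: rejected calls.** Lemma 5(b) gives $r_i-a_i\le41d^2H_i^C$. By (12) and (13),
$$r_i-a_i+\mathcal A\Big(\frac{A_1}\alpha H_i^C+A_2J\Big)\le2dA_1e^{\alpha(q-C)}-\frac{A_2P}2+\frac\theta{100}+O\Big(\frac1n+\frac1\Lambda\Big).$$
There are two cases.

- If $q+\ell\le C$, the first term on the right is at most $\theta/100$. Let $\mathcal T$ be the set of tame links.
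- If $q+\ell>C$, spreadness gives $s(C)\ge\rho_\ell$. By (2), $A_2P/2\ge2dA_1+1$, which absorbs both the first term and the term $g$ in (14). Let $\mathcal T=\varnothing$.

In both cases, (1) and (14) yield
$$\mathcal AZ_i\le1-r_i+g1_{\mathcal T}(i)+\frac{y_i}\Lambda-\frac{\theta\hat x_i}{100\Lambda}-0.08\theta+O\Big(\frac1n+\frac1\Lambda\Big).$$

**Step 3: exponentiating.** The jumps of $Z_i$ are $O(1)$, and
$$\mathcal VZ_i=O(1+y_i^+/\Lambda+\hat x_i/\Lambda). \tag{15}$$
Here we use that $H_i^C/\alpha$ is a 1-Lipschitz function of $h_i\le C$, and that $\mathcal VJ\le\mathcal V\bar x\le3$.

Taylor's formula gives $\mathcal Ae^{\beta Z_i}\le\beta e^{\beta Z_i}(\mathcal AZ_i+O(\beta)\mathcal VZ_i)$. For small $\beta$, the negative multiple of $\hat x_i$ in Step 2 absorbs the one coming from (15). Hence
$$\frac{\mathcal AW}\beta\le\big\langle e^{\beta Z}(1-r+g1_{\mathcal T})\big\rangle+\frac2\Lambda\langle e^{\beta Z}y^+\rangle-\Big(0.08\theta-O\big(\beta+\tfrac1n+\tfrac1\Lambda\big)\Big)W. \tag{16}$$

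**Step 4: the weights $e^{\beta R_i}$ are nearly constant.** Let $R_*$ be $R_i$ with $h_i$ replaced by $h_*$, including inside $H_i^C$. Then $0\le R_i-R_*\le(1+A_1)(h_i-h_*)$. Also $\langle e^{\alpha(h-h_*)}\rangle=2$. For $\beta\le\alpha/(1+A_1)$, Jensen's inequality gives
$$\langle e^{\beta R}-e^{\beta R_*}\rangle\le\big(2^{\beta(1+A_1)/\alpha}-1\big)e^{\beta R_*}=O(\beta)e^{\beta R_*},\qquad W\ge e^{\beta R_*}\langle e^{-\beta y}\rangle\ge e^{\beta R_*}. \tag{17}$$
In particular, $\langle e^{\beta Z}y^+\rangle\le\beta^{-1}\langle e^{\beta R}\rangle\le2W/\beta$.

**Step 5: the main term.** Put $\mu_k=(1-e^{-\beta})e^{\beta(\bar x-k)}$, so that $e^{-\beta y}=\sum_k\mu_k1_{L_k}$. By the identity in Lemma 6(a),
$$\langle e^{\beta Z}(r-1)\rangle=\sum_k\mu_k\big\langle(r^k-1)1_{L_k}e^{\beta R}\big\rangle+\sum_k\mu_k\big\langle(r-r^k)1_{L_k}(e^{\beta R}-e^{\beta R_*})\big\rangle.$$
By the inequality in Lemma 6(a) and by (17), the second sum has absolute value at most
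$$O(\beta)e^{\beta R_*}\sum_k\mu_k\langle1_{L_k}\rangle=O(\beta)W.$$

For the first sum, consider $i=uw\in\mathcal T$ and put $t=q+\ell_1\le C$. Tameness and Markov's inequality give
$$s_u(t)+s_w(t)\le(40d+2)\,30d\,e^{-\alpha\ell_1}\le\sigma/10.$$
So the set $Y$ of Lemma 6(c) has at least $(1-\sigma/8)n$ nodes. Spreadness and Lemma 6(c) now give $r_i^k\ge1+g-O(1/n)$ for $x_i\le k<q$.

Applying Lemma 6(b) to all remaining terms, we get, for every link $i$,
$$\sum_{k\ge x_i}\mu_k(r_i^k-1)\ge g1_{\mathcal T}(i)\big(e^{-\beta y_i}-e^{\beta(\bar x-q)}\big)-O(1/n)e^{-\beta y_i}.$$
Multiplying by $e^{\beta R_i}$ and averaging gives
$$\big\langle e^{\beta Z}(1-r+g1_{\mathcal T})\big\rangle\le O(\beta+1/n)W+\big\langle1_{\mathcal T}\,e^{\beta(\bar x-q+R)}\big\rangle.$$
The last term is $O(1)$. Indeed, a tame link has $q\ge h_i-O(1)$, so by (10),
$$\bar x-q+R_i\le-(1-\theta)(h_i-\bar x)+O(1)\le O(1).$$

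Substituting into (16),
$$\frac{\mathcal AW}\beta\le-\Big(0.08\theta-O\big(\beta+\tfrac1n+\tfrac1{\beta\Lambda}\big)\Big)W+O(1).$$
Choose $\beta$ small, and then $\Lambda_0$ and $n$ large. ∎

### 5.3 A logarithmic bound on the range

**Lemma 9.** There is $c_1=c_1(d,K)\ge1$ such that, whenever $C\ge\Lambda$,
$$\pi(\max x-\min x>c_1\ln n)\le n^{-K-4}.$$

*Proof.* Take $\alpha=0.01$. If $\Lambda<\Lambda_0$, the claim follows from the Poisson domination of each $x_i$. So assume $\Lambda\ge\Lambda_0$, and put
$$G=(\bar x-\min x)+\theta(\max x-\bar x).$$
By (10),
$$e^{\beta G}/(2N^2)\le W\le O(e^{\beta G}). \tag{18}$$
Since $G\le M$, we have $\pi(\nu W)<\infty$, and hence $\pi(\mathcal AW)=0$. In every state $|\mathcal AW|=O(\nu W)$. Let $\mathcal B$ be the set of states not covered by Proposition 8. Then
$$\pi(W)\le O(1)+O(1)\,\pi(\nu W1_{\mathcal B}). \tag{19}$$

We evaluate the last expectation at time $\tau$ of the stationary chain. Let $M'$ be $M(X_0)$ plus the number of arrivals in $[0,\tau]$. It is dominated by $\mathrm{Po}(N(\Lambda+\tau)/2)$.

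On the event $M'>N\Lambda$, the integrand is $O(e^{0.02M'})$. By the Chernoff bound, this event contributes $e^{-\Omega(N\Lambda)}$.

On the complementary event, $\bar x\le2\Lambda$ at times $0$ and $\tau$. By (18), the integrand is then at most
$$O(N^3)\,W(X_0)\,e^{\beta(G(X_\tau)-G(X_0))}\,1_{\{X_\tau\text{ is not }\ell\text{-spread}\}}.$$
Condition on $X_0$, with $\bar x(X_0)\le2\Lambda$, and mark $\min x\le2\Lambda$ of the calls on each link. Since $G=(1-\theta)\bar x+\theta\max x-\min x$, its increase is at most the sum of two maxima over links: the number of calls added to the link, and the number of its marked calls that end.

Each of these $2N$ counts is dominated by a Poisson or binomial variable of mean $O(1)$. Hence $\mathbb E[e^{2\beta(G(X_\tau)-G(X_0))}\mid X_0]=O(N)$. By Cauchy–Schwarz and Lemma 7, this event contributes at most $n^{O(1)}e^{-n/2}\pi(W)$.

Now (19) gives $\pi(W)=O(1)$. Since $G\ge\theta(\max x-\min x)$, the lemma follows from (18) and Markov's inequality. ∎

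## 6. Proofs of Theorem 1(a) and Theorem 2

We apply Section 5 a second time, with $\alpha=1/(100c_1)$ and the corresponding $\ell,\beta,\Lambda_0$ and $W$. These depend only on $d$ and $K$, apart from the function $W$ itself.

Let $\mathcal G$ consist of the states with $\bar x\le2\Lambda$ and $\max x-\min x\le c_1\ln n$. When $\Lambda\ge\Lambda_0$, we also require them to be $\ell$-spread. By Lemmas 7 and 9 and by (5), the stationary chain stays in $\mathcal G$ throughout $[0,T]$ with probability $1-O(n^{-K-1})$.

**Proposition 10.** Let $C\ge\Lambda$, let $X$ be stationary, and let $m$ be an integer determined by $X_0$. There is an integer $c_2=c_2(d,K)$ such that the following holds outside an event of probability $O(n^{-K-1})$. If $m\ge0.9\Lambda$ and $\bar x\le m$ throughout $[0,T]$, then:

(i) $\langle e^{\alpha(x-m)}\rangle=O(1)$ throughout $[2\ln^2n,T]$;

(ii) at time $T$, $s(m+c_2+j)\le\max(e^{-d^j},2n^{-1/4})$ for all integers $j\ge0$;

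(iii) at time $T$, $\max x\le m+\log_d\ln n+O(1)$.

*Proof.* Condition on $X_0$, so that $m$ is fixed. We apply Lemma 4 polynomially many times. Each time, the set of states is $\mathcal G\cap\{\bar x\le m\}$, restricted further by the bounds already obtained. On this set,
$$e^{\alpha(\max x-\min x)}\le n^{0.01},\qquad e^{\alpha(\max x-m)}\le n^{0.01},\qquad \max x/\Lambda=O(\ln n). \tag{20}$$

**The quantile $q$.** If $\Lambda<\Lambda_0$, then $q\le\bar x/\sigma=O(1)$.

Suppose instead that $\Lambda\ge\Lambda_0$. By (20), $e^{\beta Z_i}=O(n^{0.01})$, and each link contributes a fraction $O(n^{-0.99})$ of $[e^{\alpha x}]_i$. A transition changes two loads, so it changes every $R_i$ by $O(n^{-0.99})$. The jumps of $W$ are therefore $O(n^{-0.98})$. By (15), $\mathcal VW=O(n^{0.01}\ln n)$. Thus $W$ is regular.

Proposition 8 and Lemma 4 give $W=O(1)$ on $[\ln^2n,T]$. By (17), $W\ge e^{\beta\theta(h_*-\bar x)}$, and by (10), $h_*\ge q-O(1)$. So in both cases $q\le m+O(1)$ on $[\ln^2n,T]$.

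**Every node.** By (20), each $H_i^m$ is regular. So (12) and Lemma 4 give $H_i^m=O(1)$ for all $i$ throughout $[2\ln^2n,T]$. This proves (i). It also shows that $\max_us_u(m+j)=O(e^{-\alpha j})$ on that interval.

**Layered induction.** Put $D'=2d3^{d-1}/\alpha$ and $\kappa=1/(2D')$. Suppose that $k\ge m$ and $\max_us_u(k)\le\delta\le\kappa$.

By Lemma 5(a), each link of $S_k$ gains calls at rate at most $d(3\delta)^{d-1}\le0.1$. It loses them at rate at least $m/\Lambda\ge0.9$. The function
$$F_u=\big\langle e^{\alpha(x-k-1)}1_{S_{k+1}}\big\rangle_u\ \ge\ s_u(k+1)$$
is regular by (20), and it satisfies
$$\mathcal AF_u\le\delta\,d(3\delta)^{d-1}+\big(0.1(e^\alpha-1)-0.9(1-e^{-\alpha})\big)F_u\le-\frac\alpha2(F_u-D'\delta^d).$$

Let $\delta_j=\max(\kappa e^{-d^j},2n^{-1/4})$, so that $D'\delta_j^d+n^{-1/4}\le\delta_{j+1}$. Choose $c_2\ge0$ so that the previous step gives $\max_us_u(m+c_2)\le\kappa/e$. Lemma 4 and induction give
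$$\max_us_u(m+c_2+j)\le\delta_j\quad\text{throughout }[(j+2)\ln^2n,T]$$
for all $j\le j_*=\lceil\log_d\ln n\rceil$. Since $\delta_{j_*}=2n^{-1/4}$, this proves (ii).

**The last levels.** Put $k_*=m+c_2+j_*$. Throughout $[T/2,T]$ the chain lies in
$$\mathcal G'=\mathcal G\cap\{\bar x\le m,\ \max_us_u(k_*)\le2n^{-1/4}\}.$$
There, each link of $S_{k_*}$ gains calls at rate $O(n^{-1/4})$. So on $\mathcal G'$ the function $f=n^{(x_i-k_*)^+/5}$ satisfies $\mathcal Af\le1-f/2$ and $f\le e^{O(\ln^2n)}$.

Let $\psi(t)=\mathbb E[f(X_t);\ X\in\mathcal G'\text{ throughout }[T/2,t]]$. Then $\psi'\le1-\psi/2$, so $\psi(T)\le3$. Markov's inequality and a union bound over links give $\max x\le k_*+5(K+3)$ at time $T$, outside a further event of probability $O(n^{-K-1})$. ∎

**Proof of Theorem 1(a).** Take $m=\lceil\Lambda+c_3\sqrt{\Lambda\ln n}/n\rceil$, with $c_3$ large enough that Poisson domination gives $\pi(\bar x>m)\le n^{-K-4}$. By (5), the conclusions of Proposition 10 hold with probability $1-O(n^{-K-1})$.

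Suppose that $\varepsilon\ge n^{-1/5}$. Apply (ii) with $j=\lceil\log_d\ln(1/\varepsilon)\rceil+2$. For large $c$ we have $C\ge m+c_2+j$, so
$$p\le2\pi(s(C))\le2\max(\varepsilon^4,2n^{-1/4})+O(n^{-K-1})\le\varepsilon.$$

Suppose that $\varepsilon<n^{-1/5}$. Then $\log_d\ln(1/\varepsilon)\ge\log_d\ln n-3$. For large $c$, (iii) says that no link is full. Hence $p=O(n^{-K-1})$, and so $p\le\varepsilon$. ∎

**Proof of Theorem 2.** When $C=\infty$, the number of calls is a stationary infinite-server queue. By reversibility, its arrivals and its departures each form a Poisson process of rate $N/2$. So, with probability $1-e^{-\Omega(N/T)}$, we have $\bar x(X_0)\ge0.9\Lambda$ and $|\bar x(X_t)-\bar x(X_0)|\le1$ for all $t\le T$.

Take $m=\lceil\bar x(X_0)\rceil+1$. Then $m-3\le\bar x\le m$ throughout $[0,T]$, and Proposition 10(iii) gives the upper bound.

For the lower bound, (i) gives $\langle(x-m)^+\rangle=O(1)$ on $[2\ln^2n,T]$. Since $\bar x\ge m-3$, also $\langle(m-x)^+\rangle=O(1)$. By Markov's inequality, $s(k_0)\ge1/2$ on that interval, where $k_0=\max(0,m-c_4)$ for a suitable integer constant $c_4$.

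A call whose routes all meet $S_k$ raises $s(k+1)$, unless its selected route meets $S_{k+1}$. By (2) and (3),
$$\mathcal As(k+1)\ge\tfrac12s(k)^d-\Big(d+\frac{k+1}\Lambda\Big)s(k+1).$$
For $k=k_0+j$ the bracket is at most $D_j=c_5(j+1)$, because $m\le2\Lambda+2$ and $\Lambda\ge2/K$.

Put $\eta_0=1/2$ and $\eta_{j+1}=\eta_j^d/(4D_j)$. Apply Lemma 4 to $F=1-s(k+1)$, with $\gamma=D_j$ and $b=1-2\eta_{j+1}$. By induction, $s(k_0+j)\ge\eta_j$ on $[(j+2)\ln^2n,T]$ as long as $\eta_j\ge n^{-1/4}$.

The series $\sum_jd^{-j}\ln(4D_j)$ converges, so $\eta_j\ge e^{-O(d^j)}$. The induction therefore reaches $j=\log_d\ln n-O(1)$. At time $T$, some link has load at least $\bar x+\log_d\ln n-O(1)$. ∎

## 7. Lower bounds on capacity

We may assume $C<\infty$. Expectations are taken in equilibrium. By (1), $\mathbb E\bar x=\Lambda(1-p)$ for every policy.

**Proof of Theorem 1(b).** For $k\ge0$, let $m_k=\mathbb E\langle(x-k+1)^+\rangle$, so that $\mathbb Es(k)=m_k-m_{k+1}$.

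Consider the function $\langle(x-k)^+\rangle$. Every accepted call whose sampled routes all meet $S_k$ raises it by at least $1/N$. Departures lower it at rate
$$\frac{\langle x1_{S_{k+1}}\rangle}\Lambda\le\frac{k+1}\Lambda\langle(x-k)^+\rangle.$$
The expected rates of increase and decrease are equal. By (2) and Jensen's inequality,
$$(m_k-m_{k+1})^d-\varepsilon\le\frac{2(k+1)}\Lambda\,m_{k+1}. \tag{21}$$

Let $k_0=\lfloor\Lambda(1-\varepsilon)\rfloor$, so that $m_{k_0}\ge1$. For $k=k_0+j$, the coefficient on the right of (21) is at most $3K(j+1)$. Define
$$\eta_0=1,\qquad\eta_{j+1}=\frac{(\eta_j/2)^d}{6K(j+1)}.$$

We claim that $m_{k_0+j}\ge\eta_j$ whenever $\eta_j\ge\varepsilon$. Suppose that $m_k\ge\eta_j$ and $\eta_{j+1}\ge\varepsilon$. Either $m_{k+1}\ge\eta_j/2\ge\eta_{j+1}$, or $m_k-m_{k+1}\ge\eta_j/2$. In the second case, (21) gives $m_{k+1}\ge\eta_{j+1}$. This proves the claim.

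As before, $\eta_j\ge e^{-O(d^j)}$. So $m_{k_0+j}>0$ for some integer $j\ge\max\{0,\log_d\ln(1/\varepsilon)-O(1)\}$. This forces $C\ge k_0+j$. ∎

**Proof of Proposition 3.** Theorem 1(b) gives $C\ge\Lambda$. Put $h=C-\lfloor\Lambda\rfloor$, and suppose for a contradiction that $h\le\sqrt{\Lambda\ln n}$. Then $h=O(n)$ and $(C/\Lambda)^h\le e^{h^2/\Lambda}\le n$.

Let $\pi_k$ be the expected fraction of links with load exactly $k$. Let $b_k$ be the probability that, on the first sampled route, the first link has load $k$ and the second is full. Then $\sum_kb_k=\pi_C$.

First-fit uses the first route whenever it is available. Balancing the flow between loads $k$ and $k+1$ therefore gives
$$\pi_k-b_k\le\frac{k+1}\Lambda\pi_{k+1}\le\frac C\Lambda\pi_{k+1}\qquad(k<C).$$
Iterating, $\pi_k\le2n\pi_C$ for $\lfloor\Lambda\rfloor\le k\le C$. By (2) and Jensen's inequality, $\pi_C\le p^{1/d}$. Hence
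$$\frac12\le\mathbb E\bar x-\lfloor\Lambda\rfloor+1\le\sum_{k=\lfloor\Lambda\rfloor}^C(k-\lfloor\Lambda\rfloor+1)\pi_k=O(n^{3-K/d}).$$
Since $K>3d$, this is false for large $n$. ∎
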